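# Conductance of finite magnetic multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective conductivity of a magnetic multilayer describes an infinite stack without contacts. We relate the two-point conductivity to the conductance of a finite sample of any polyhedral shape, with any polygonal contacts. Let ε be the microscopic length divided by the sample size. We derive the leading correction to the effective-medium value explicitly and bound the remainder. The correction is of order ε when the contact borders follow convex edges, and of order ε ln(1/ε) for pads on a flat surface. For re-entrant borders we bound it by a lower power of ε. These orders hold at any Hall angle. For pads on top of a centrosymmetric stack, the local coefficient of the logarithm is given in closed form.

---

A weak static field drives through a conductor the current

$$
\mathbf J(\mathbf r)=\int d^3r'\,\sigma(\mathbf r,\mathbf r')\,\mathbf E(\mathbf r'),\tag{1}
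$$

where the two-point conductivity can be calculated from the Kubo formula [1]. We abbreviate this as $\mathbf J=\sigma\mathbf E$. The kernel may contain a delta function, and it is not symmetric when a magnetization produces a Hall effect. An experiment gives access only to the currents through a few contacts on a finite sample. The purpose of this report is to calculate these currents from $\sigma$.

We first consider an infinite stack, uniform in the $xy$ plane and of period $d$ along $z$. We assume that $\sigma$ is real and that

$$
\int\mathbf E\cdot\sigma\mathbf E\ge\alpha\|\mathbf E\|^2,\qquad \|\sigma\mathbf E\|\le\beta\|\mathbf E\|,\qquad \sigma(\mathbf r,\mathbf r')=0\ \text{ for }|\mathbf r-\mathbf r'|>\varepsilon .\tag{2}
$$

Here $\alpha>0$, $\|\cdot\|$ is the $L^2$ norm, and $\varepsilon\ge d$. The ratio of the range of the kernel to the period is arbitrary. Both inequalities extend to periodic fields by truncation to a large box.

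A mean field $\mathbf e_j$ along one of the axes produces a local field $\mathbf E_j=\mathbf e_j+\nabla\chi_j$, with $\chi_j(z)$ periodic and of zero mean. The current $\mathbf J_j=\sigma\mathbf E_j$ has a uniform $z$ component, and its average over a period defines the effective tensor, $\bar\sigma\mathbf e_j=\langle\mathbf J_j\rangle$. For $a,b\in\{x,y\}$, introduce the operators $p=\sigma_{zz}^{-1}$ and $s_{ab}=\sigma_{ab}-\sigma_{az}p\,\sigma_{zb}$ on periodic functions of $z$. An operator inside $\langle\cdot\rangle$ is understood to act on the constant function 1. Then $\partial_z\chi_j=p(\bar\sigma_{zj}-\sigma_{zj}1)$ and

$$
\bar\sigma_{zz}=\frac1{\langle p\rangle},\quad
\bar\sigma_{az}=\frac{\langle\sigma_{az}p\rangle}{\langle p\rangle},\quad
\bar\sigma_{zb}=\frac{\langle p\sigma_{zb}\rangle}{\langle p\rangle},\quad
\bar\sigma_{ab}=\langle s_{ab}\rangle+\frac{\langle\sigma_{az}p\rangle\langle p\sigma_{zb}\rangle}{\langle p\rangle}.\tag{3}
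$$

A star will mark quantities built from the transposed kernel $\sigma^{\mathsf T}$. Since $\bar\sigma_{ij}=\langle\mathbf E_i\cdot\sigma\mathbf E_j\rangle=\langle\mathbf E_i^*\cdot\sigma\mathbf E_j\rangle$, the tensor $\bar\sigma$ is positive and $\bar\sigma^*=\bar\sigma^{\mathsf T}$.

Equation (3) is the result of Crépieux and Bruno [2, Eq. (20)], and it is the nonlocal version of the classical lamination formula [3]. They connect it to experiment by assuming that the contacts leave the stack unperturbed. Later work on nonlocal laws has given convergence to an effective medium without a rate [4], and rates for related convolution operators in an infinite medium [5].

More is known for local laws. First-order boundary corrections have been obtained in convex polygons with a prescribed boundary potential [6], and at the plane surface of an optical multilayer [7]. Corners have been treated in two dimensions, again with a prescribed potential [8]. The $O(\varepsilon)$ estimate of Ref. [9] allows both contacts and insulated surfaces, but it requires square-integrable second derivatives of the effective potential, which fails at the border of a pad. Costabel and Dauge [10] found terms $\varepsilon\ln\varepsilon$ at such a border for a homogeneous planar conductor with a small contact resistance. We know of no derivation of the correction for a three-dimensional multilayer with such contacts, even with a local conductivity. We give one here, and the result is Eqs. (18)–(23).

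The sample $\Omega$ is a connected polyhedron with a Lipschitz boundary, and its size is the unit of length, so that $\varepsilon$ is small. Its surface is divided into finitely many flat faces, each of which is insulated or belongs to a contact. The contacts, at least two in number, are disjoint closed sets bounded by disjoint simple polygonal lines. These borders count as edges even when they lie in the middle of a plane. We write $\delta(\mathbf r)$, $\ell(\mathbf r)$ and $R(\mathbf r)$ for the distances to the surface, to the edges and to the vertices.

The kernel $\sigma_\Omega$ of the sample obeys Eq. (2), and it equals $\sigma$ unless both points lie within $\varepsilon$ of the surface. Along a face $F$, beyond a fixed multiple of $\varepsilon$ from the edges, it coincides with the kernel $\sigma_F$ of a half-space. This kernel obeys the same conditions and is invariant under those translations of the stack that preserve the plane of $F$. Simple truncation of $\sigma$ is one example, and capping layers and resistive interfaces are others.

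Below, $C$, $K$ (large) and $\gamma\in(0,1)$ denote constants that depend only on $\alpha$, $\beta$, $\bar\sigma$ and the geometry. They may change from line to line. Repeated indices are summed, and we use the local mean square

$$
|f|_{\mathbf r,t}^2=t^{-3}\int_{\Omega\cap\{|\mathbf r'-\mathbf r|<t\}}|f|^2 .
$$

Let one contact be at unit potential and the others grounded. With $a(u,\phi)=\int_\Omega\nabla\phi\cdot\sigma_\Omega\nabla u$, the potential $u$ satisfies $a(u,\phi)=0$ for every $\phi\in H^1(\Omega)$ that vanishes on the contacts. It exists, and $\|\nabla u\|\le C$, by Eq. (2). The current entering through a chosen measuring contact is $G=a(u,\phi)$, where $\phi$ is 1 on that contact and 0 on the others. These numbers form the conductance matrix, which determines all two- and four-terminal resistances.

Replacing $\sigma_\Omega$ by $\bar\sigma$ defines $\bar a$, the effective potential $v$ and the conductance $\bar G$. Let $v^*$ be the effective potential for $\bar\sigma^{\mathsf T}$ with the measuring contact at unit potential. Then $G=a(u,v^*)$ and $\bar G=\bar a(v,v^*)=\bar a(u,v^*)$, so that exactly

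$$
G-\bar G=\mathcal L(\nabla v^*),\qquad \mathcal L(\mathbf f)=\int_\Omega\mathbf f\cdot(\sigma_\Omega-\bar\sigma)\nabla u .\tag{4}
$$

We shall transform $\mathcal L$, describe $v$ near the edges, transfer this description to $u$, and finally evaluate Eq. (4).

The transformation uses the standard potentials of homogenization theory [11]. The vector $\mathbf J_j-\bar\sigma\mathbf e_j$ lies in the plane of the layers and has zero mean. It is therefore the curl of a periodic field $\mathbf A_j(z)$ of zero mean. The functions $\chi_j$ and $\mathbf A_j$ are bounded by $C\varepsilon$, and $|\mathbf E_j|_{\mathbf r,\varepsilon}\le C$.

Let $\tilde{\mathbf f}$ be a Lipschitz field that vanishes for $\delta<2\varepsilon$. We add $a(u,\chi_j^*\tilde f_j)=0$ to $\mathcal L(\mathbf f)$ and use

$$
\sigma^{\mathsf T}(\tilde f_j\mathbf E_j^*)=\bar\sigma^{\mathsf T}\tilde{\mathbf f}+\nabla\times(\tilde f_j\mathbf A^*_j)-\nabla\tilde f_j\times\mathbf A_j^*+[\sigma^{\mathsf T},\tilde f_j]\mathbf E_j^* ,
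$$

where the bracket is a commutator. The curl integrates to zero against $\nabla u$, and we obtain

$$
\begin{aligned}
\mathcal L(\mathbf f)&=\int_\Omega\nabla u\cdot\mathbf Q,\\
\mathbf Q&=(\sigma_\Omega^{\mathsf T}-\bar\sigma^{\mathsf T})(\mathbf f-\tilde{\mathbf f})+\sigma^{\mathsf T}(\chi_j^*\nabla\tilde f_j)-\nabla\tilde f_j\times\mathbf A_j^*+[\sigma^{\mathsf T},\tilde f_j]\mathbf E^*_j .
\end{aligned}\tag{5}
$$

A constant can be subtracted from $\tilde f_j$ in the commutator. Because the range is finite, each of the last three terms is thus locally of order $\varepsilon\sup|\nabla\tilde{\mathbf f}|$.

Suppose that $\mathbf f$ vanishes outside a region $D\subset\Omega$, and let $\delta_D$ be the distance to the boundary of $D$. For $\tilde{\mathbf f}$ we take a smooth average of $\mathbf f$ over the radius $\varepsilon$, cut off between $\delta_D=3\varepsilon$ and $4\varepsilon$. The Poincaré inequality then gives

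$$
|\mathcal L(\mathbf f)|\le C\int d^3r\,|\nabla u|_{\mathbf r,\varepsilon}\,|h|_{\mathbf r,3\varepsilon},\qquad h=|\mathbf f|\,1_{\delta_D<9\varepsilon}+\varepsilon|\nabla\mathbf f|\,1_{\delta_D>\varepsilon}.\tag{6}
$$

We turn to the effective medium. Two classical facts are needed about mixed problems with real, possibly nonsymmetric, elliptic coefficients. They hold in a Lipschitz domain whose two boundary parts are separated by Lipschitz curves. First, solutions without sources are Hölder continuous up to the boundary, with local bounds in terms of their $L^2$ norm [12]. Second, there is a $q>2$ such that the solution with zero boundary data and a source in $L^2$ has a gradient in $L^q$, bounded by the norm of the source [13].

Around each of its points $\mathbf r_0$, the sample coincides with a cone: the whole space, a half-space, a wedge or a polyhedral corner. Only finitely many cones occur. If the cone has a contact face, we measure potentials from that contact and set the additive constant $c$ below to zero. An *effective solution* $\bar u$ solves $\nabla\cdot\bar\sigma\nabla\bar u=0$ in the part of the cone within a ball. It vanishes on the contact faces and carries no current through the others.

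We claim that each cone has an exponent $\mu\in(0,1]$ and a finite-dimensional space $\mathcal P$ of effective solutions, homogeneous of degree $\mu$, such that

$$
\min_{c,\;P\in\mathcal P}|\bar u-c-P|_{\mathbf r_0,\kappa t}\le C\kappa^{\mu+\gamma}|\bar u|_{\mathbf r_0,t},\qquad \kappa\le\tfrac12 .\tag{7}
$$

In the interior and on a face, $\bar u$ is smooth. Taylor's formula then gives Eq. (7) with $\mu=1$ and linear functions in $\mathcal P$. At a vertex, Hölder continuity gives it with a small exponent $\mu=\tau>0$ and $\mathcal P=\{0\}$.

At an edge we change coordinates linearly so that the symmetric part of $\bar\sigma$ becomes the identity. Let $\omega\in(0,2\pi)$ be the opening angle after this change. Convex, flat and re-entrant edges keep their character. In cylindrical coordinates $(\varrho,\vartheta,s)$, the function $\bar u$ is harmonic, and on an insulated face

$$
\varrho^{-1}\partial_\vartheta\bar u+\tan\theta\,\partial_\varrho\bar u+\text{const}\times\partial_s\bar u=0 ,
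$$

where $\theta\in(-\pi/2,\pi/2)$ is the Hall angle in the plane normal to the edge.

If $\bar u$ does not depend on $s$, then $\varrho\partial_\varrho\bar u-i\partial_\vartheta\bar u$ is holomorphic in $\varrho e^{i\vartheta}$. Its phase, modulo $\pi$, is $\pi/2$ on a contact and $\theta$ on an insulated face. By Schwarz reflection and finiteness of the energy, $\bar u-c$ is a series of homogeneous solutions of degrees $\lambda+n\pi/\omega$, $n\ge0$. We call the first one $\Phi$. When both faces are of the same kind, $\lambda=\lambda^*=\pi/\omega$. At the border of a contact, placed at $\vartheta=0$, we find the known Hall shift [14]:

$$
\Phi\propto\varrho^\lambda\sin\lambda\vartheta,\qquad\lambda=\frac{\pi/2+\theta}{\omega},\qquad\lambda^*=\frac{\pi/2-\theta}{\omega}.\tag{8}
$$

We normalize this $\Phi$ to equal $\ell^\lambda$ on the insulated face.

For a general $\bar u$, difference quotients show that all derivatives along $s$ are again effective solutions, and hence locally bounded. Each section of constant $s$ therefore solves the planar problem with bounded sources in the sector and on its insulated sides. Let $\bar u_n$ be the source-free planar solution that agrees with this section on the arc $\varrho=2^{-n}$. By the energy estimate, the two differ by at most $C2^{-n}$ in root mean square.

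We expand each $\bar u_{n+1}-\bar u_n$ in the above series and sum over $n$, as in Ref. [15]. The constant term is $O(2^{-n})$, the coefficient of $\Phi$ is $O(2^{-n(1-\lambda)})$, and the rest is $O(2^{-n}(2^n\varrho)^{\lambda+\pi/\omega})$. For $\lambda<1$ the sum gives, in the mean-square sense,

$$
\bar u=c(s)+I(s)\,\Phi+O(\varrho^{\lambda+\gamma}).\tag{9}
$$

For $\lambda\ge1$ it gives $\bar u=c(s)+O(\varrho^{\mu'})$ for every $\mu'<1$. The coefficients are bounded linear functionals of $\bar u$. Applying them to differences of translates shows that they are Lipschitz in $s$.

Equation (7) thus holds at an edge $e$ with $\mu_e=\lambda$ and $\mathcal P=\mathbb R\Phi$ if $\lambda<1$. Otherwise it holds with any $\mu_e<1$ and $\mathcal P=\{0\}$. Only the sum $\nu_e=\mu_e+\mu_e^*$ will enter the error estimates. On a contact border with $\omega\ge\pi$, Eq. (8) gives $\nu_e=\pi/\omega$, *whatever the Hall angle*. On every other edge, we can choose the exponents so that $\nu_e>1$.

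We now transfer these properties to $u$, adapting the iteration of Refs. [16] to the nonlocal law. Let the sample coincide with a cone within a distance $t_0$ of $\mathbf r_0$, and drop $\mathbf r_0$ from the notation. For $4\varepsilon\le t\le t_0/2$, let $D$ be the part of the sample within a distance $t$. Let $\bar u$ be the effective solution in $D$ that equals $u$ on the sphere.

Let $\psi$ vanish on the sphere and on the contacts, and satisfy $\bar a(\phi,\psi)=\int_D\phi\,(u-\bar u)$ for all such $\phi$. Then

$$
\|u-\bar u\|^2=\bar a(u,\psi)=-\mathcal L(\nabla\psi).
$$

We apply Eq. (6) in units where $t=1$. The interior estimate for second derivatives gives

$$
\|h\|\le C\Big\|\frac{\varepsilon\,\nabla\psi}{\varepsilon+\delta_D}\Big\|+C\varepsilon\|u-\bar u\|.
$$

By Hölder's inequality and the $L^q$ bound, this is at most $C\varepsilon^{1/2-1/q}\|u-\bar u\|$. Hence

$$
|u-\bar u|_t\le C(\varepsilon/t)^\gamma\,t\,|\nabla u|_{2t}.\tag{10}
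$$

The same argument with $D=\Omega$ gives $\|u-v\|\le C\varepsilon^\gamma$.

To return from potentials to fields, take a cutoff $\eta$ that falls from 1 to 0 between the radii $t/2$ and $t$, and put $W=\eta(u-c)$. Since $a(u,\eta W)=0$,

$$
a(W,W)=\int\nabla W\cdot\big\{\sigma_\Omega[(u-c)\nabla\eta]+[\sigma_\Omega,\eta]\nabla u\big\}-\int(u-c)\nabla\eta\cdot\eta\,\sigma_\Omega\nabla u .
$$

In the last term we substitute $\eta\sigma_\Omega\nabla u=\sigma_\Omega[\nabla W-(u-c)\nabla\eta]-[\sigma_\Omega,\eta]\nabla u$. The commutator has range $\varepsilon$ and norm at most $C\varepsilon/t$. Equation (2) then yields

$$
|\nabla u|_{t/2}\le C\,Y_u(t)+C(\varepsilon/t)|\nabla u|_{2t},\qquad Y_u(t)=t^{-1}\min_c|u-c|_t .\tag{11}
$$

Now let $W$ stand for either $u$ or $u-v$, and define

$$
X(t)=t^{-\mu}\min_{c,P}|W-c-P|_t,\qquad N=\sup_{K\varepsilon\le t\le t_0}t^{1-\mu}|\nabla u|_t .
$$

In both cases $W$ is within the error (10) of an effective solution. We fix $\kappa$ small enough in Eq. (7) to obtain

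$$
X(\kappa t)\le\tfrac12X(t)+C(\varepsilon/t)^\gamma N,\qquad K\varepsilon\le t\le t_0/2 .
$$

From one radius to the next, the minimizing $P$ changes by at most $C[X(t)+X(\kappa t)]$ in a fixed norm on $\mathcal P$. Summing along the radii $\kappa^nt_0/2$ therefore gives

$$
t^{1-\mu}Y_W(t)\le C\,t_0^{1-\mu}Y_W(t_0)+C(\varepsilon/t)^\gamma N,\qquad K\varepsilon\le t\le t_0,\tag{12}
$$

with $C$ independent of $K$. For $W=u$, Eqs. (11) and (12) and the Poincaré inequality give $N\le Ct_0^{1-\mu}|\nabla u|_{t_0}+CK^{-\gamma}N$. We absorb the last term by taking $K$ large, and find

$$
|\nabla u|_t\le C(t/t_0)^{\mu-1}|\nabla u|_{t_0},\qquad\varepsilon\le t\le t_0 .\tag{13}
$$

Equations (11) and (13) hold for any solution of the nonlocal problem in the ball.

We apply Eqs. (12) and (13) successively around the nearest vertex, edge point and face point, and finally around $\mathbf r$ itself. A step is skipped when its two radii are comparable. With $e$ the nearest edge, define the weight

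$$
w_t(\mathbf r)=(R+t)^{\tau-1}\Big(\frac{\ell+t}{R+t}\Big)^{\mu_e-1}.\tag{14}
$$

For $t\ge\varepsilon$, the outcome is

$$
|\nabla u|_{\mathbf r,t}\le Cw_t(\mathbf r),\qquad Y_{u-v}(t)\le C(\varepsilon/t)^\gamma w_t(\mathbf r),\tag{15}
$$

the second bound holding in each ball where the sample is a cone. The constant tensor $\bar\sigma$ obeys Eq. (2) for every $\varepsilon$, so the first bound holds for $v$ at all radii. Smoothness up to the faces then gives $|\nabla^kv|\le Cw_0\ell^{1-k}$ for $k=1,2,3$. The same is true of $v^*$ with the starred weight. We abbreviate $w_\varepsilon$ as $w$.

To go beyond bounds, we need the shape of the field near a face $F$, whose inward normal we call $\mathbf n$. On $F$, the vector $\boldsymbol\xi=\nabla v$ is normal if $F$ is a contact, and obeys $\mathbf n\cdot\bar\sigma\boldsymbol\xi=0$ if $F$ is insulated. For such a vector, with the origin on $F$, we solve the half-space problem for $\sigma_F$ in the form

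$$
U_{\boldsymbol\xi}=\boldsymbol\xi\cdot\mathbf r+\zeta\chi_j\xi_j+Z_{\boldsymbol\xi}.
$$

The cutoff $\zeta$ rises from 0 to 1 between $\delta=2\varepsilon$ and $3\varepsilon$.

Because the layers are uniform, a face of any orientation is periodic, with a cell of size at most $C\varepsilon$. The current produced by the first two terms differs from $\bar\sigma\boldsymbol\xi+\nabla\times(\zeta\mathbf A_j\xi_j)$ only for $\delta<4\varepsilon$. This last field has no divergence and does not cross an insulated face. The Lax–Milgram lemma therefore provides $Z_{\boldsymbol\xi}$, periodic along the face and zero on a contact, with $\int|\nabla Z_{\boldsymbol\xi}|^2\le C\varepsilon|\boldsymbol\xi|^2$ per unit area.

Take the origin at a point $\mathbf r_0\in F$ with $\ell\ge K\varepsilon$, and set $\boldsymbol\xi=\nabla v(\mathbf r_0)$. The difference $W=u-v(\mathbf r_0)-U_{\boldsymbol\xi}$ solves the nonlocal problem near $\mathbf r_0$. Equation (15), Taylor's formula for $v$ and the bound on $Z_{\boldsymbol\xi}$ give $|\nabla W|_t\le Cw$ and

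$$
Y_W(t)\le Cw\big[(\varepsilon/t)^\gamma+t/\ell+(\varepsilon/t)^{1/2}\big].
$$

We use Eq. (11) at $t=(\varepsilon\ell)^{1/2}$, and then Eq. (13) with $\mu=1$. At an interior point we argue in the same way with $\boldsymbol\xi\cdot\mathbf r+\chi_j\xi_j$ and $t=(\varepsilon\delta)^{1/2}$. This yields

$$
|\nabla u-\nabla U_{\nabla v(\mathbf r_0)}|_{\mathbf r_0,5\varepsilon}\le Cw\Big(\frac\varepsilon\ell\Big)^{\gamma},\qquad
|\nabla u-\mathbf E_j\,\partial_jv(\mathbf r)|_{\mathbf r,\varepsilon}\le Cw\Big(\frac{\varepsilon}{\varepsilon+\delta}\Big)^{\gamma}.\tag{16}
$$

We can now evaluate Eq. (4). A smooth partition of unity splits $\nabla v^*$ into one piece supported in $\ell\le K\varepsilon$, and pieces $\mathbf f$ supported in balls whose radius is a small fixed fraction of $\ell$. Each ball comes near at most one face $F$, and $|\nabla^k\mathbf f|\le Cw^*\ell^{-k}$ for $k\le2$.

For such a piece we take $\tilde{\mathbf f}=\zeta\mathbf f$ in Eq. (5) and expand $\mathbf f$ to first order around each point. This gives $\mathbf Q\simeq f_i\mathbf Q^F_i+\partial_kf_i\,\mathbf Q_{ik}$. Here $\mathbf Q_i^F$ is the value of $\mathbf Q$ in the half-space for $\mathbf f=\mathbf e_i$. It is periodic along the face and vanishes for $\delta>4\varepsilon$. The second coefficient,

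$$
\mathbf Q_{ik}=\sigma^{\mathsf T}(\chi_i^*\mathbf e_k)-\mathbf e_k\times\mathbf A^*_i+[\sigma^{\mathsf T},r_k]\mathbf E_i^* ,
$$

is a periodic function of $z$ of order $\varepsilon$. The neglected part is at most $Cw^*(\varepsilon/\ell)^2$ in local mean square, except within $6\varepsilon$ of the face, where it is at most $Cw^*\varepsilon/\ell$.

We insert the first approximation (16) in the term $\mathbf Q_i^F$, and the second in the term $\mathbf Q_{ik}$. We then replace the periodic factors by their means, at a relative cost $\varepsilon/\ell$. Set $B_{ijk}=-\langle\mathbf E_j\cdot\mathbf Q_{ik}\rangle$. After an integration by parts in the volume term,

$$
\mathcal L(\mathbf f)=\int_\Omega B_{ijk}f_i\,\partial_j\partial_kv+\int_F\mathbf f\cdot S_F\nabla v+O\big(ww^*\ell^3(\varepsilon/\ell)^{1+\gamma}\big),\tag{17}
$$

where $\mathbf f\cdot S_F\boldsymbol\xi$ is $B_{ijk}f_i\xi_jn_k$ plus the integral of $f_i\mathbf Q_i^F\cdot\nabla U_{\boldsymbol\xi}$ per unit area. Both $B$ and $S_F$ are $O(\varepsilon)$.

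These coefficients have simpler expressions. Since $\langle\mathbf E_j\cdot(\mathbf e_k\times\mathbf A_i^*)\rangle=\langle\chi_j\,\mathbf e_k\cdot\mathbf J_i^*\rangle$, we have

$$
B_{ijk}=\big\langle\chi_j\,\mathbf e_k\cdot\mathbf J_i^*-\chi_i^*\,\mathbf e_k\cdot\mathbf J_j+\mathbf E_i^*\cdot[\sigma,r_k]\mathbf E_j\big\rangle .\tag{18}
$$

The commutator has the kernel $(r_k'-r_k)\,\sigma(\mathbf r,\mathbf r')$. This is the nonlocal counterpart of a tensor familiar from higher-order homogenization [17].

To identify $S_F$, we repeat the calculation in the half-space with $u=U_{\boldsymbol\xi}$ and $\mathbf f=\boldsymbol\xi^*\eta(\delta/\Delta)$. Here $\eta$ is smooth, equals 1 near zero and has bounded support. The second derivatives in Eq. (17) are now absent, and $Z_{\boldsymbol\xi}$ contributes only $O(\varepsilon^{3/2}\Delta^{-1/2})$ to the term $\mathbf Q_{ik}$. Hence

$$
\boldsymbol\xi^*\cdot S_F\boldsymbol\xi=\lim_{\Delta\to\infty}\frac1{\text{area}}\int\eta(\delta/\Delta)\;\boldsymbol\xi^*\cdot(\sigma_F-\bar\sigma)\nabla U_{\boldsymbol\xi},\tag{19}
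$$

where the integral runs over one cell of the face and over all depths. Thus $S_F$ is the surface excess of the current over its effective-medium value.

Adding all the pieces, we arrive at

$$
\boxed{\;G=\bar G+\int_{\Omega,\ \ell>\varepsilon}B_{ijk}\,\partial_iv^*\,\partial_j\partial_kv+\sum_F\int_{F,\ \ell>\varepsilon}\nabla v^*\cdot S_F\nabla v+\mathcal R\;}\tag{20}
$$

To bound $\mathcal R$, we group the balls according to the dyadic values of $\ell$ and $R$. Each group contains at most $CR/\ell$ balls, and $ww^*\le CR^{2\tau-2}(\ell/R)^{\nu_e-2}$. Therefore

$$
|\mathcal R|\le C\varepsilon\sum_e\ \sum_{\varepsilon\le\ell\le R\le1}R^{2\tau}\,(\ell/R)^{\nu_e-1}\,(\varepsilon/\ell)^\gamma .\tag{21}
$$

The piece supported near the edges is bounded, through Eqs. (6) and (15), by the terms $\ell=\varepsilon$ of this sum. So is the change from a smooth to a sharp cutoff in $\ell$. The two integrals in Eq. (20), whose total we call $\delta G$, obey the same bound without the factor $(\varepsilon/\ell)^\gamma$.

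All these sums are geometric. An edge contributes $O(\varepsilon^{1+\gamma})$ to $\mathcal R$ if $\nu_e>1$, after a decrease of $\gamma$. It contributes $O(\varepsilon)$ if $\nu_e=1$, and $O(\varepsilon^{\nu_e})$ if $\nu_e<1$.

Flat contact borders, where $\nu_e=1$, need one more step. Let $I(s)$ and $I^*(s)$ be the coefficients in Eq. (9) for $v$ and $v^*$, with $s$ now the physical length along the edge. After rescaling, Eq. (9) shows that replacing $v$ by $I\Phi$ changes its $k$th derivatives by at most $Cw_0\ell^{1-k}(\ell/R)^\gamma$, and likewise for $v^*$. These replacements change $\delta G$ by $O(\varepsilon)$. What remains is proportional to $\int d\ell/\ell$, taken from $\varepsilon$ to a fixed fraction of $R$. Since $|II^*|\le CR^{2\tau-1}$, the term containing $\ln R$ is integrable along the edge and is also $O(\varepsilon)$.

With $\omega_{\max}$ the largest opening angle along the contact borders, we have proved that

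$$
G-\bar G=\begin{cases}
\delta G+O(\varepsilon^{1+\gamma}),\quad \delta G=O(\varepsilon), & \omega_{\max}<\pi,\\[4pt]
\displaystyle\ln\frac1\varepsilon\;\sum_{e}\Lambda_e\int_eI^*I\,ds+O(\varepsilon), & \omega_{\max}=\pi,\\[4pt]
O(\varepsilon^{\pi/\omega_{\max}}), & \omega_{\max}>\pi .
\end{cases}\tag{22}
$$

In the first case the restriction $\ell>\varepsilon$ may be dropped from $\delta G$. In the second, the sum runs over the flat contact borders, and

$$
\Lambda_e=\Big[\sum_{F\supset e}\nabla\Phi^*\cdot S_F\nabla\Phi+\int_0^\pi B_{ijk}\,\partial_i\Phi^*\,\partial_j\partial_k\Phi\;d\varphi\Big]_{\ell=1}=O(\varepsilon),\tag{23}
$$

where $\varphi$ is the physical angle around the edge. Equations (20)–(23) hold for any magnetization direction and any Hall angle.

The integral multiplying $\Lambda_e$ does not vanish in general. Suppose that the driven contact is also the measuring one, and choose $s=0$ inside one of its flat borders. In the normalized coordinates, consider

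$$
\Psi=(1-2s^2/s_0^2)\,\varrho^\lambda\sin\lambda\vartheta+\varrho^{\lambda''}\sin\lambda'\vartheta,
$$

with $\lambda<\lambda'<\lambda''<1$ and $\lambda''$ close to $\lambda'$. In a thin cylinder $\varrho<\varrho_0$, $|s|<s_0$, this function is subharmonic. It vanishes on the contact and is nonpositive at $|s|=s_0$. Its outward conormal derivative on the insulated face is negative, because $\cos(\lambda'\pi-\theta)<0$.

Hopf's lemma gives $\Psi\le C(1-v)$ on $\varrho=\varrho_0$, and the maximum principle extends this to the whole cylinder. Hence $I<0$. The same argument gives $I^*<0$, so that $I^*I>0$. On the borders of the grounded contacts it applies to $v$ and $v^*$ themselves, and the product is again positive.

The coefficients take a simple form in several situations. If the stack has a centre of inversion, then $\chi_j$ and $\chi_j^*$ are odd while the fields and currents are even, and $B=0$. In general Eq. (18) gives $B^*_{ijk}=-B_{jik}$. Reversing the magnetization transposes $\sigma$ by Onsager's relation, so the totally symmetric part of $B$ is odd in the magnetization.

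For a face parallel to the layers, the half-space problem is one-dimensional, with a uniform in-plane field and a uniform perpendicular current. Build the operators $s_{ab}$ and $p$ from $\sigma_F$, and let $s_{ab}(\delta)$ and $p(\delta)$ be their action on the constant function. In a layer-resolved calculation these are row sums of the matrices of Ref. [2], formed for the semi-infinite stack. Equation (19) becomes $\xi_a^*g_{ab}\xi_b$ on an insulated face and $-r_c\bar\sigma_{zz}^2\xi_z^*\xi_z$ on a contact, where

$$
g_{ab}=\int_0^\infty\big[s_{ab}(\delta)-\langle s_{ab}\rangle\big]d\delta,\qquad r_c=\int_0^\infty\big[p(\delta)-\langle p\rangle\big]d\delta .\tag{24}
$$

The smooth cutoff of Eq. (19) is understood. These are a surface conductance and a contact resistance, and either may be negative.

Consider a pillar of height $H$ and cross-section $\mathcal A$, with contacts covering its two ends. Without magnetization, or with the magnetization along $z$, cubic symmetry gives $\bar\sigma_{az}=\bar\sigma_{za}=0$. Then $v$ and $v^*$ are linear in $z$, all contact borders are convex, and

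$$
G=\frac{\bar\sigma_{zz}\mathcal A}{H}\Big[1-\frac{\bar\sigma_{zz}(r_c^{\rm top}+r_c^{\rm bottom})}{H}\Big]+\frac1H\oint(S_F)_{zz}\,dl+O(\varepsilon^{1+\gamma}),\tag{25}
$$

where the integral runs around the cross-section. A bar contacted on its end faces, with the current along the layers, also belongs to the first case of Eq. (22).

Consider next pads on top of a centrosymmetric stack, and a border running along $x$. Let $\bar\sigma_\perp$ be the $yz$ block of $\bar\sigma$, and let $\mathcal D^2$ be the determinant of its symmetric part. Then $|\tan\theta|=|\bar\sigma_{yz}-\bar\sigma_{zy}|/2\mathcal D$ and $\det\bar\sigma_\perp=\mathcal D^2/\cos^2\theta$.

On the free side, $\partial_y\Phi^*\partial_y\Phi=\lambda\lambda^*/\ell$. On the contact side, Eq. (8) shows that the current of $\Phi$ collected within a distance $\ell$ of the border is $\mathcal D\ell^\lambda/\cos\theta$ per unit length. The product of the two normal current densities is therefore $\lambda\lambda^*\det\bar\sigma_\perp/\ell$, and Eq. (23) reduces to

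$$
\Lambda_e=\Big(\frac14-\frac{\theta^2}{\pi^2}\Big)\big[g_{yy}-r_c\,(\bar\sigma_{yy}\bar\sigma_{zz}-\bar\sigma_{yz}\bar\sigma_{zy})\big].\tag{26}
$$

With cubic symmetry, $\theta$ vanishes unless the magnetization has a component along the border. As a check, add a slab of thickness $t$ to the surface of a homogeneous medium. This gives $g_{yy}=t\det\bar\sigma_\perp/\bar\sigma_{zz}$ and $r_c=t/\bar\sigma_{zz}$. The logarithm then cancels, as expected for a mere displacement of the surface.

Finally, take a nonmagnetic stack in the local limit, made of equally thick layers of conductivities $\sigma_1$ and $\sigma_2$, with the first on top. Then $g_{yy}=d(\sigma_1-\sigma_2)/8$, $r_c=d(\sigma_1^{-1}-\sigma_2^{-1})/8$ and $\bar\sigma_{yy}\bar\sigma_{zz}=\sigma_1\sigma_2$, so that

$$
\Lambda_e=\frac{d\,(\sigma_1-\sigma_2)}{16}.\tag{27}
$$

The sign changes when the other metal is on top, although the bulk is the same. In general, therefore, no formula built from the bulk kernel alone can predict the conductance between pads with an error of smaller order than $\varepsilon\ln(1/\varepsilon)$.

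The derivation requires flat faces, a sample many periods wide in every direction, and the conditions (2). A kernel with infinite tails, or one whose response vanishes at short wavelengths, is not covered. For re-entrant contact borders we have obtained only the bound in Eq. (22), and not the coefficient.

---

[1] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).

[2] A. Crépieux and P. Bruno, *Effective resistivity of magnetic multilayers*, arXiv:cond-mat/0207600.

[3] G. E. Backus, J. Geophys. Res. **67**, 4427 (1962); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002), Chap. 9.

[4] M. Waurick, arXiv:1804.02026; A. Buchinger, K. Burazin, I. Crnjac, M. Erceg, M. Jolić and M. Waurick, arXiv:2601.17579.

[5] A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina, arXiv:2204.13771 and arXiv:2506.07176.

[6] S. Moskow and M. Vogelius, Proc. R. Soc. Edinburgh A **127**, 1263 (1997); D. Gérard-Varet and N. Masmoudi, J. Eur. Math. Soc. **13**, 1477 (2011).

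[7] M. A. Gorlach and M. Lapine, arXiv:1911.02884.

[8] M. Josien, C. Raithel and M. Schäffner, arXiv:2201.09938.

[9] Z. Shen and J. Zhuge, Proc. Am. Math. Soc. **145**, 1187 (2017).

[10] M. Costabel and M. Dauge, Commun. Partial Differ. Equ. **21**, 1919 (1996).

[11] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[12] J. A. Griepentrog and L. Recke, Math. Nachr. **225**, 39 (2001); R. Haller-Dintelmann, C. Meyer, J. Rehberg and A. Schiela, Appl. Math. Optim. **60**, 397 (2009).

[13] K. Gröger, Math. Ann. **283**, 679 (1989).

[14] R. F. Wick, J. Appl. Phys. **25**, 741 (1954); R. W. Rendell and S. M. Girvin, Phys. Rev. B **23**, 6610 (1981).

[15] X.-J. Wang, Chin. Ann. Math. B **27**, 637 (2006).

[16] M. Avellaneda and F.-H. Lin, Commun. Pure Appl. Math. **40**, 803 (1987); S. N. Armstrong and C. K. Smart, Ann. Sci. Éc. Norm. Supér. **49**, 423 (2016); S. N. Armstrong and Z. Shen, Commun. Pure Appl. Math. **69**, 1882 (2016).

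[17] N. Bakhvalov and G. Panasenko, *Homogenisation: Averaging Processes in Periodic Media* (Kluwer, 1989).
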